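\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm2}{Theorem 2}
\def\ZZ{\mathbb{Z}}
\def\Gh{\widehat{G}}
\begin{document}
\title{Odd-girth linear in the tree-width makes a graph almost bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Kostochka, Kr\'al', Sereni and
Stiebitz that a graph with tree-width at most $k$ and large enough
odd-girth has circular chromatic number at most $2+\varepsilon$. The proof
shows that odd-girth $(2k+1)(\lceil 2/\varepsilon\rceil+1)$ suffices, which
is the right order of magnitude.
\end{abstract}

\section{Introduction}

By a classical result of Erd\H os~\cite{Erd}, forbidding short cycles does
not bound the chromatic number. The situation changes within a proper
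minor-closed class, where Galluccio, Goddyn and Hell~\cite{GGH} showed that
large girth pushes the circular chromatic number down towards $2$. Whether it
is enough to forbid short \emph{odd} cycles depends on the class. It is
enough for planar graphs, by a theorem of Klostermeyer and Zhang~\cite{KZ},
while the quadrangulations of Youngs~\cite{You} show that it is not for
projective graphs. Pan and Zhu asked about graphs of bounded tree-width
(see~\cite[Question 8.12]{Zhu}), and their question was settled
in~\cite{KKSS}.

\begin{theorem}[Kostochka, Kr\'al', Sereni and Stiebitz, 2010]
\label{thm-kkss}
Given $k$ and $\varepsilon>0$, one can choose $g$ so that
$\chi_c(G)\le2+\varepsilon$ whenever $G$ has tree-width at most $k$ and
odd-girth at least $g$.
\end{theorem}

The proof in~\cite{KKSS} shrinks a minimal counterexample by replacing one
side of a small separation with a graph from a finite list. The list is built
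from a classification of rooted graphs by their distance matrices and a
precoloring extension theorem of Albertson and West~\cite{AW}. The resulting
value of $g$ is triply exponential in $k$.

We color the vertices one after another instead. Each step is carried out by
one explicit formula and the pigeonhole principle, and no earlier result is
needed. This gives the following statement.

\begin{theorem}
\label{thm-main}
Let $k\ge0$ and $m\ge2$ be integers. If $G$ has tree-width at most $k$ and
odd-girth at least $(2k+1)m$, then $\chi_c(G)\le 2+\frac{2}{m-1}$.
\end{theorem}

Theorem~\ref{thm-kkss} follows by taking $m=\lceil2/\varepsilon\rceil+1$.
For $m=2t+1$, we obtain that odd-girth $(2k+1)(2t+1)$ guarantees a
homomorphism to the cycle of length $2t+1$.

Several ingredients of the argument are borrowed. Building a homomorphism
along a $k$-tree from a family of extendable partial maps is the standard
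link between tree-width and pebble games~\cite{DKV}. Beaudou, Foucaud and
Naserasr~\cite{BFN} proceed in this way for partial $2$-trees of given
odd-girth. Lifting cyclic colors to integer heights is a familiar device, and
combining distance functions by maxima and minima goes back to
McShane~\cite{McS}. A pigeonhole choice of a range avoided by the vertices of
a separator also occurs in~\cite{KKSS}, where the ranges grow geometrically.
Our contribution is the invariant defined in Section~\ref{sec-notation} and
the formula~\eqref{eq-main} that maintains it.

\section{Notation}
\label{sec-notation}

Graphs are finite and simple. The \emph{odd-girth} of a graph is the least
length of an odd cycle in it, and is infinite if there is none. A
\emph{$(p,q)$-coloring} of $G$ is a map $c\colon V(G)\to\{0,\ldots,p-1\}$
with $q\le|c(u)-c(v)|\le p-q$ for each edge $uv$. The \emph{circular
chromatic number} $\chi_c(G)$ is the least ratio $p/q$ for which such a map
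exists.

We use the description of tree-width by $k$-trees in the following form. A
graph $G$ has \emph{tree-width at most $k$} if there are a supergraph $T$ on
the same vertex set and an ordering of the vertices such that, in $T$, the
earlier neighbors of each vertex form a clique with at most $k$ vertices.

The \emph{bipartite double cover} $\Gh$ of $G$ has two copies $v^+$ and $v^-$
of each vertex $v$ of $G$, and the edges $u^+v^-$ and $u^-v^+$ for each edge
$uv$ of $G$. If $x$ is one copy of a vertex, then $\bar x$ denotes the other.
The map $x\mapsto\bar x$ is an automorphism of $\Gh$. A path from $v^+$ to
$v^-$ projects to an odd closed walk in $G$, so the distance between $v^+$
and $v^-$ is at least the odd-girth of $G$.

A function $V(\Gh)\to\ZZ$ is \emph{Lipschitz} if its values at the two ends
of every edge differ by at most $1$. The pointwise maximum and minimum of two
Lipschitz functions are again Lipschitz.

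Fix an integer $m\ge2$. A \emph{height function} is a Lipschitz function $h$
such that
\[
|h(v^+)-h(v^-)|\le m\qquad\text{for every }v\in V(G).
\]
A vertex $v$ is \emph{tight} for $h$ if equality holds. In that case, its
\emph{color} under $h$ is the residue of $h(v^+)$ modulo $2m$, taken in
$\{0,\ldots,2m-1\}$. For example, the zero function is a height function with
no tight vertices. The first lemma says that the tight vertices are always
$(2m,m-1)$-colored.

\begin{lemma}
\label{lm-edge}
If two adjacent vertices $u$ and $v$ are tight for a height function $h$,
then their colors differ by $m-1$, $m$ or $m+1$.
\end{lemma}

\begin{proof}
We have $|h(u^+)-h(v^-)|\le1$ and $h(v^-)=h(v^+)\pm m$. Hence both
$h(u^+)-h(v^+)$ and its negative lie in $\{m-1,m,m+1\}$ modulo $2m$.
\end{proof}

\section{The Main Lemma}

We now show that any vertex $v$ can be made tight without disturbing the
colors of $k$ given tight vertices. The idea is to raise the height function
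more and more as we move away from $v^+$, stopping at a natural ceiling.
There is room to start the rise in $k+1$ different places, and each of the
given vertices rules out at most one of them. Tree-width plays no role here.

\begin{lemma}
\label{lm-main}
Let $G$ be a graph with odd-girth at least $g=(2k+1)m$, let $h$ be a height
function, and let $X$ be a set of at most $k$ vertices that are tight for
$h$. For every vertex $v$ of $G$, there is a height function for which all
vertices of $X\cup\{v\}$ are tight and under which the vertices of $X$ have
the same colors as under $h$.
\end{lemma}

\begin{proof}
Let $d(x)$ be the minimum of $g$ and the distance from $v^+$ to $x$ in $\Gh$.
Then $d$ is Lipschitz, $d(v^+)=0$ and $d(v^-)=g$. For $j\in\{0,\ldots,k\}$,
set
\[
h^*(x)=h(\bar x)+m\qquad\text{and}\qquad f_j(x)=h(v^+)+d(x)-2mj.
\]
These functions are Lipschitz, and $h\le h^*$ because $h$ is a height
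function. We truncate $f_j$ so that it lies between $h$ and $h^*$:
\begin{equation}
\label{eq-main}
h_j=\max\bigl\{h,\min\{f_j,h^*\}\bigr\}.
\end{equation}

First, every $h_j$ is a height function. Indeed, it is Lipschitz, and the
inequalities $h\le h_j\le h^*$ give
$h_j(x)\le h(\bar x)+m\le h_j(\bar x)+m$ for all $x$.

Second, $v$ is tight for every $h_j$. Since $f_j(v^+)\le h(v^+)$, we have
$h_j(v^+)=h(v^+)$. Since
\[
f_j(v^-)\ge h(v^+)+g-2mk=h(v^+)+m=h^*(v^-),
\]
we have $h_j(v^-)=h(v^+)+m$.

Finally, let $u\in X$, and name its copies $x$ and $\bar x$ so that
$h(\bar x)=h(x)+m$. Then
\[
h^*(\bar x)=h(\bar x)\qquad\text{and}\qquad h^*(x)=h(x)+2m.
\]
Consequently $h_j(\bar x)=h(\bar x)$, and $h_j(x)$ equals $h(x)$ or $h(x)+2m$
unless
\begin{equation}
\label{eq-bad}
h(x)<f_j(x)<h(x)+2m.
\end{equation}
So if~\eqref{eq-bad} fails, then $u$ is tight for $h_j$ and keeps its color.
The numbers $f_0(x),\ldots,f_k(x)$ are spaced $2m$ apart, and
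thus~\eqref{eq-bad} holds for at most one $j$. As $|X|\le k$, one of the
$k+1$ functions $h_0,\ldots,h_k$ works for all vertices of $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

It remains to apply Lemma~\ref{lm-main} once for each vertex. We restate the
theorem for convenience.

\begin{thm2}
Let $k\ge0$ and $m\ge2$ be integers. If $G$ has tree-width at most $k$ and
odd-girth at least $(2k+1)m$, then $\chi_c(G)\le 2+\frac{2}{m-1}$.
\end{thm2}

\begin{proof}
Take a supergraph $T$ and an ordering $v_1,\ldots,v_n$ as in the definition
of tree-width, and let $X_i$ be the set of neighbors of $v_i$ in $T$ that
precede $v_i$. For $i=1,\ldots,n$ in turn, we choose a color $c(v_i)$ and a
height function $h^i$ such that every $u\in X_i\cup\{v_i\}$ is tight for
$h^i$ and has color $c(u)$ under $h^i$.

At step $i$, we already have a height function $h$ for which the vertices of
$X_i$ are tight and have the colors given by $c$. Indeed, if $X_i$ is empty,
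take $h=0$. Otherwise, let $v_j$ be the last vertex of $X_i$. As $X_i$ is a
clique of $T$, it is contained in $X_j\cup\{v_j\}$, and we take $h=h^j$.
Let $h^i$ be the function given by Lemma~\ref{lm-main} for $h$, $X_i$ and
$v_i$, and let $c(v_i)$ be the color of $v_i$ under $h^i$.

Every edge of $G$ has both ends in some set $X_i\cup\{v_i\}$. By
Lemma~\ref{lm-edge}, the map $c$ is a $(2m,m-1)$-coloring of $G$, and so
$\chi_c(G)\le\frac{2m}{m-1}=2+\frac{2}{m-1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm-kkss}. We close with an example,
not needed above, which shows that only the constant factor in our bound can
be improved. It is a subdivided grid on the Klein bottle. Such grids are
known obstructions to $3$-colorability~\cite{AHNNO,MS}, and we use the usual
winding number argument. Recall that $\chi_c(G)\le2+1/t$ if and only if $G$
has a homomorphism to the cycle $C_{2t+1}$ (see~\cite{Zhu}).

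\begin{proposition}
\label{prop-lower}
For all odd integers $r\ge3$ and $t\ge1$, some graph $G$ with tree-width at
most $2r$ and odd-girth at least $rt$ satisfies $\chi_c(G)>2+1/t$.
\end{proposition}

\begin{proof}
Take the cylindrical grid on $\ZZ_r\times\{0,\ldots,r\}$, in which $(i,j)$ is
adjacent to $(i+1,j)$ and, for $j<r$, to $(i,j+1)$. Let $L_j$ be the cycle
$(0,j),(1,j),\ldots,(r-1,j)$, directed in this order. Form $Q$ by identifying
$(i,r)$ with $(-i,0)$ for all $i$, so that $L_r$ becomes the reverse of
$L_0$. Form $G$ by replacing each edge of $Q$ with a path of length $t$.

Deleting the vertices of any one of $L_0,\ldots,L_{r-1}$ from $Q$ leaves the
Cartesian product of $C_r$ and a path. This product has tree-width at most
$r$, so $Q$ and its subdivision $G$ have tree-width at most $2r$. The product
also maps to $C_r$ by $(i,j)\mapsto i+j$, and hence has no odd cycle shorter
than $r$. A cycle of $Q$ shorter than $r$ misses some $L_j$ and is therefore
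even. Thus $G$ has odd-girth at least $rt$.

Suppose that $G$ has a homomorphism to $C_{2t+1}$. For a closed walk $W$ in
$Q$, let $w(W)$ be the number of clockwise steps minus the number of
counterclockwise steps in the image of the corresponding walk of $G$. This
number is divisible by $2t+1$ and has the parity of the length of $W$. If $W$
bounds a square of the grid, then $w(W)$ is a multiple of $4t+2$ of absolute
value at most $4t$, so it is $0$. Summing over all squares gives
$w(L_0)=w(L_r)=-w(L_0)$. This is impossible, since $w(L_0)$ is odd.
\end{proof}

For $k\ge6$ and $0<\varepsilon\le1$, apply Proposition~\ref{prop-lower} with
the largest odd integers $r\le k/2$ and $t\le1/\varepsilon$. Together with
Theorem~\ref{thm-main}, it shows that the least $g$ for which
Theorem~\ref{thm-kkss} holds satisfies
\[
\frac{k}{9\varepsilon}<g\le(2k+1)\bigl(\lceil2/\varepsilon\rceil+1\bigr).
\]

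\end{document}
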